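# Fast two-dimensional solitons in saturable media with a quasi-one-dimensional lattice: propagation over exponentially long distances

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the two-dimensional model of a photorefractive crystal carrying a quasi-one-dimensional lattice. Earlier simulations indicated that its solitons are destroyed by a boost above a critical value, and that their collisions are always strongly inelastic. We prove that neither restriction holds at large boost $Q$. For every lattice strength and period, and every power above an explicit sharp threshold, there are solitons that cross the lattice and keep their shape, with exponential accuracy, over distances $\exp(c\sqrt Q)$. Small perturbations grow at most quadratically with the distance, uniformly in $Q$. Two such solitons pass through each other with an error $O(Q^{-1/2})$ over distances of order $Q^{1/6}$. No smallness of the amplitude or of the lattice is assumed, and no spectral hypothesis is made.

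## I. Introduction

An optically induced lattice in a photorefractive crystal combines a periodic potential with saturable nonlinearity, and supports two-dimensional (2D) spatial solitons [1]. In cubic media, a quasi-one-dimensional (Q1D) lattice already suffices to stabilize 2D solitons [2]. The saturable medium with a Q1D lattice was studied numerically by Mayteevarunyoo and Malomed [3]. They found stable solitons above a minimum power, together with two limits on their dynamics. A soliton pushed across the lattice was destroyed once the boost exceeded a critical value, and colliding solitons either merged or were destroyed. (Motion here means a tilt of the beam.)

Quiescent solitons have since been treated rigorously, both in saturable media [4] and near band edges [5]. Less is known about motion. A soliton crossing a lattice emits radiation [6], so the question is how far it can travel. In discrete models, mobility windows were found numerically [7], exponentially weak radiation from small solitons was calculated asymptotically [8], and long-time stability was proved near the continuum limit [9].

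For continuous media, the rigorous results known to us assume a weak lattice or a small amplitude [10], or a potential that is slowly varying [11] or localized [12]. Fast collisions in a slowly varying potential are known to be nearly elastic over distances logarithmic in the velocity [13]. Exponential averaging [14] gives very accurate approximations for rapidly forced equations, but does not by itself limit the growth of their errors.

The aim of this work is to establish a second mobility region, extending to arbitrarily large boosts, for solitons of any amplitude in a lattice of any strength. The power threshold is found in Sec. II A, and the solitons are constructed in Sec. II B. Their stability is proved in Secs. II C and II D, and collisions are treated in Sec. II E. The main difficulty is that the lattice is neither small nor localized. Radiation can therefore be Bragg-reflected back to the soliton and parametrically amplified there.

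The model is that of Ref. [3]:

$$
iU_z+\Delta U-\frac{U}{1+I_0\cos^2(\pi x/d)+|U|^2}=0, \tag{1}
$$

where $\Delta=\partial_x^2+\partial_y^2$, and $I_0>0$ and $d>0$ are the strength and period of the lattice. The nonlinearity is globally Lipschitz, so the initial-value problem is globally well posed in $L^2$. We write $\mathbf r=(x,y)$ and use $\|\cdot\|$ for $L^2$ norms. The total power is $P=\|U\|^2$.

## II. Fast two-dimensional solitons and their stability

Solitons moving across the lattice are sought as

$$
U=e^{i(Qx-Q^2z-\mu z)}\,w(x-2Qz,y,z),\qquad Q>0 .
$$

Put $q=2\pi/d$, $\Omega=2qQ$ and $a(\theta)=1+I_0\cos^2(\theta/2)$. Then

$$
iw_z=-\Delta w-\mu w+\mathcal N(qx+\Omega z,w),\qquad \mathcal N(\theta,w)=\frac{w}{a(\theta)+|w|^2}. \tag{2}
$$

Averaging over $\theta$ gives the isotropic stationary equation

$$
-\Delta\phi+f(|\phi|^2)\phi=\mu\phi,\qquad f(s)=\frac1{\sqrt{(1+s)(1+I_0+s)}}. \tag{3}
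$$

The function $f$ is decreasing and strictly convex. Let $\mu_0=f(0)$ and $\beta=-f'(0)$, and let $P_T\approx11.70$ be the power of the Townes soliton. Define

$$
P_c=\frac{P_T}{\beta}=\frac{2(1+I_0)^{3/2}}{2+I_0}\,P_T . \tag{4}
$$

For example, $P_c\approx49.1$ at $I_0=5$.

**Theorem 1.** *Let $P>P_c$. Equation (3) has a positive radial solution $\phi$ of power $P$, and there are constants $c,C,Q_0>0$ independent of $Q$, with the following property. For every $Q\ge Q_0$ there is a smooth profile $\Phi(\mathbf r,\tau)$, $2\pi$-periodic in $\tau$, with $\sup_\tau\|\Phi-\phi\|_{H^2}\le C/Q$. Set*

$$
S(\mathbf r,z)=e^{i(Qx-Q^2z-\mu z)}\,\Phi(x-2Qz,y,\Omega z).
$$

*If $U$ is any solution of Eq. (1) and $\epsilon=\|U(0)-S(0)\|+e^{-c\sqrt Q}$, then*

$$
\|U(z)-S(z)\|\le C(1+z)^2\epsilon\qquad\text{for } 1\le 1+z\le c\,\epsilon^{-1/5}. \tag{5}
$$

*The threshold is sharp. Suppose that, along a sequence $Q\to\infty$ with $\mu$ fixed, solutions of Eq. (2) converge in $L^2$, uniformly on $0\le z\le1$, to a nonzero $z$-independent profile. Then the power of that profile exceeds $P_c$.*

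In particular, the beam launched as $S(0)$ stays within $Ce^{-3c\sqrt Q/5}$ of $S$ up to distances of order $e^{c\sqrt Q/5}$. The simpler input $\phi e^{iQx}$ has $\epsilon=O(1/Q)$, and survives at least up to distances of order $Q^{1/5}$.

### A. The power threshold

For a positive solution of Eq. (3), put $s=\phi^2$ and

$$
L_-=-\Delta+f(s)-\mu,\qquad L_+=L_-+2sf'(s).
$$

**Lemma 1.** *(a) Every nonzero $H^1$ solution of Eq. (3) has $P>P_c$.*

*(b) For every $P>P_c$ there is a positive radial solution of power $P$, with $0<\mu<\mu_0$. The kernels of $L_-$ and $L_+$ are spanned by $\phi$ and by $\phi_x,\phi_y$, respectively. Moreover, $L_-\ge c>0$ on $\phi^\perp$, and $L_+\ge c$ on $\{\phi,\phi_x,\phi_y\}^\perp$.*

The proof follows the variational and oscillation methods of Refs. [15,16].

*Proof.* (a) Combine the Pohozaev identity with the identity obtained by multiplying Eq. (3) by $\bar\phi$. The sharp inequality $\int|u|^4\le2P_T^{-1}\|u\|^2\|\nabla u\|^2$ [15] then gives

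$$
\|\nabla\phi\|^2=\int d\mathbf r\int_0^{|\phi|^2}\bigl(-tf'(t)\bigr)dt<\frac\beta2\int|\phi|^4\le\frac P{P_c}\|\nabla\phi\|^2 .
$$

(b) The function $G(s)=\int_0^s(\mu_0-f)$ is convex, with $0\le G\le\mu_0s$ and $G=\beta s^2/2+O(s^3)$. We minimize $E(u)=\int[|\nabla u|^2-G(|u|^2)]$ at fixed power $P$. A sufficiently broad Townes profile of power $P>P_c$ has $E<0$.

By rearrangement, a minimizing sequence can be taken radial and nonincreasing. It is bounded in $H^1$ and compact in $L^4$, so a weak limit $\phi$ has $E(\phi)\le\inf E<0$. If $\|\phi\|^2=P/t$ with $t>1$, convexity gives $E(\sqrt t\phi)\le tE(\phi)<\inf E$, which is impossible. Thus $\phi$ is a minimizer and solves Eq. (3).

Multiplying Eq. (3) by $\phi$ gives $\mu>0$ and $(\mu-\mu_0)P\le E(\phi)<0$. Hence $\phi$ decays exponentially. By the maximum principle, $\phi>0$ and $\phi'(r)<0$ for $r>0$. These signs prove the claims for $L_-$ and for the nonradial sectors of $L_+$. Minimality gives $L_+\ge0$ on $\phi^\perp$.

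Suppose that $L_+$ is not strictly positive on radial functions in $\phi^\perp$. Its essential spectrum starts at $\mu_0-\mu>0$, so there is a real radial $v\ne0$ with

$$
v\perp\phi,\qquad L_+v=\alpha\phi,\qquad\alpha\ge0 .
$$

We use the identities

$$
L_+\phi=2sf'\phi,\qquad L_+(r\phi')=2(\mu-f)\phi,\qquad \phi+r\phi'\perp\phi .
$$

They show that $v$ is orthogonal to $(sf'-f)\phi$ as well as to $\phi$. Since $sf'-f$ is strictly monotone in $r$, the function $v$ must change sign at least twice. We show that it cannot.

Let $\chi$ be the radial solution of $L_+\chi=0$ on $r>0$ that decays at infinity. It has at most one zero. Indeed, given zeros $r_1<r_2$, some nonzero combination $u$ of its restrictions to $(r_1,r_2)$ and $(r_2,\infty)$ is orthogonal to $\phi$ and has $\langle L_+u,u\rangle=0$. Then $L_+u$ is a multiple of $\phi$. Since $u$ vanishes near the origin, this forces $u=0$.

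This excludes $\alpha=0$. If $\alpha>0$ and $\chi$ were regular at the origin, then $\alpha\langle\chi,\phi\rangle=\langle\chi,L_+v\rangle=0$, and $\chi$ would belong to the excluded case. We may therefore normalize $\chi\sim-\ln r$ as $r\to0$. For smooth decaying radial $\psi$ we then have

$$
\langle\chi,L_+\psi\rangle=2\pi\psi(0). \tag{6}
$$

Taking $\psi=\phi$ shows that $\chi$ is negative somewhere. Thus $\chi$ has the sign of $s-s_0$, for some $s_0$.

We claim that $f(s_0)<\mu$. The ratio $R(s)=(\mu-f)/(-sf')$ is positive where $f<\mu$. Where $f\ge\mu$, it is nonpositive and strictly increasing, because

$$
-\frac{sf'}{f}=\frac12\Bigl(\frac s{1+s}+\frac s{1+I_0+s}\Bigr)
$$

increases. If $f(s_0)\ge\mu$, then $b=R(s_0)\le0$, and $L_+(r\phi'+b\phi)=-2sf'(R-b)\phi$ has the sign of $\chi$. Equation (6) gives $b>0$, a contradiction.

Finally, Eq. (6) with $\psi=r\phi'$ gives

$$
0<\langle\chi,[f(s_0)-f]\phi\rangle=[f(s_0)-\mu]\langle\chi,\phi\rangle .
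$$

Therefore $2\pi v(0)=\alpha\langle\chi,\phi\rangle<0$. The set $\{v<0\}$ is connected, since two components would yield a two-dimensional negative subspace of $L_+$. Hence $v$ changes sign only once, which is the required contradiction.

A radial element of $\ker L_+$ would span, with $\phi$, a plane on which $L_+\le0$. Such a plane meets $\phi^\perp$, so it is excluded too. ∎

Part (a) proves the last assertion of Theorem 1. Indeed, by the Lipschitz property of $\mathcal N$ and the Riemann–Lebesgue lemma, the limiting profile solves Eq. (3) weakly. It therefore belongs to $H^2$.

### B. Construction of the moving solitons

The solution $\phi$ is real analytic. For large $r$, its radial equation can be solved in complex discs of fixed radius, with a bound $C(|\phi(r)|+|\phi'(r)|)$. Thus $\phi(x,y)$ extends analytically to a strip and decays exponentially there.

Let $\mathbf p$ be the Fourier variable for $\mathbf r$. For $u=\sum_nu_n(\mathbf r)e^{in\tau}$, define

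$$
\|u\|_X=\sum_ne^{\sigma|n|}\bigl\|(1+|\mathbf p|^2)e^{\sigma|\mathbf p|}\hat u_n\bigr\| .
$$

This norm defines a Banach algebra $X$, closed under conjugation. From now on $a$ and $\mathcal N$ are evaluated at $\theta=qx+\tau$. We write $V=1/a=\sum_mV_me^{im\theta}$, where $V_m=V_{-m}$ is real.

Fix $\sigma>0$ so small that $\phi$ and $(a+\phi^2)^{-1}-V$ belong to $X$, and $|V_m|\le Ce^{-2\sigma(1+q)|m|}$. Then $(a+\phi^2)^{-1}$ is a bounded multiplier on $X$. A geometric series shows that $u\mapsto\mathcal N(\phi+u)$ is a smooth map from a ball of $X$ into $X$. Put $\varrho=e^{-\sigma\sqrt\Omega/2}$.

**Lemma 2.** *For large $Q$ there is a $\Phi$ with $\|\Phi-\phi\|_X+\|\Phi_\tau\|_X\le C/\Omega$, whose harmonics $n\neq0$ are supported in $|\mathbf p|\le\sqrt\Omega/2$. The residual*

$$
\mathcal R=-i\Omega\Phi_\tau-\Delta\Phi-\mu\Phi+\mathcal N(\Phi)
$$

*and its first derivatives have $L^2$ norms at most $C\varrho$, uniformly in $\tau$.*

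*Proof.* We solve the system

$$
(-\Delta-\mu)\Phi_0+\mathcal N(\Phi)_0=0,\qquad
\hat\Phi_n=-\frac{1_{|\mathbf p|\le\sqrt\Omega/2}}{n\Omega+|\mathbf p|^2-\mu}\,\widehat{\mathcal N(\Phi)}_n\quad(n\ne0). \tag{7}
$$

We work in the class of functions whose Fourier coefficients are real and even in $p_y$, which the system preserves.

The denominators have modulus at least $|n|\Omega/2$. For $\Phi_0$ near $\phi$, the second equation is therefore a contraction. It determines the nonzero harmonics, with size and Lipschitz constant $O(1/\Omega)$.

For $u=\Phi_0-\phi$, the first equation becomes

$$
L_+\operatorname{Re}u+iL_-\operatorname{Im}u=O(\|u\|_X^2)+O(1/\Omega).
$$

In our class $\operatorname{Re}u$ is even in $x$ and $y$, while $\operatorname{Im}u$ is odd in $x$. By Lemma 1, the operator on the left is injective there. After multiplication by $(-\Delta+\mu_0-\mu)^{-1}$, it is the identity plus a compact operator on the $\tau$-independent part of $X$. It is thus invertible, and a second contraction gives $\|u\|_X\le C/\Omega$.

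The bound on $\Phi_\tau$ follows from Eq. (7). The residual is the part of $\mathcal N(\Phi)$ with $n\ne0$ and $|\mathbf p|>\sqrt\Omega/2$, and the weight in $X$ gives the stated bounds. ∎

### C. Linear stability

Linearizing Eq. (2) about $\Phi$ gives

$$
i\eta_z=(-\Delta+V-\mu+A)\eta+B\bar\eta,\qquad
A=\frac a{(a+|\Phi|^2)^2}-\frac1a,\quad B=-\frac{\Phi^2}{(a+|\Phi|^2)^2}, \tag{8}
$$

with coefficients taken at $\tau=\Omega z+\tau_0$. We allow any phase $\tau_0$. Both $A$ and $B$ are products of two elements of $X$, so

$$
|\hat A_n(\mathbf p)|+|\hat B_n(\mathbf p)|\le Ce^{-\sigma(|\mathbf p|+|n|)}. \tag{9}
$$

Following Howland [17], we treat $\tau$ as an independent variable. On $L^2(\mathbb R^2\times\mathbb T;\mathbb C^2)$, define $J=\operatorname{diag}(1,-1)$ and the self-adjoint operator

$$
\mathcal K=-i\Omega J\partial_\tau-\Delta+V-\mu+\begin{pmatrix}A&B\\ \bar B&A\end{pmatrix}.
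$$

For $\xi=(\eta,\bar\eta)$, Eq. (8) becomes $i\xi_z=J\mathcal K\xi$.

**Lemma 3.** *For large $Q$ and all $\zeta=\omega+i\gamma$ with $\omega\in\mathbb R$ and $e^{-c\sqrt Q}\le\gamma\le1$,*

$$
\|\xi\|\le C\gamma^{-2}\|(\mathcal K-\zeta J)\xi\| . \tag{10}
$$

*Proof.* Put $g=(\mathcal K-\zeta J)\xi$ and $N=M[1+\ln(1/\gamma)]$. The large constant $M$ is fixed at the end, and the constants $C$ in this proof do not depend on it. We then take $c$ small enough that $N\le\sqrt\Omega/20$.

Multiplication by $e^{i\tau}$ shifts $\omega$ by $\Omega$, so we may assume $|\omega|\le\Omega/2$. In Fourier variables, $\mathcal K-\zeta J$ is the sum of the diagonal symbol $|\mathbf p|^2\pm(n\Omega-\zeta)$ and a bounded operator $\mathcal V$.

*Step 1: separation of slow and fast waves.* We use exponential weights, as in Ref. [18]. By Eq. (9) and the decay of $V_m$, we have $\|e^\rho\mathcal Ve^{-\rho}\|\le C$ for every bounded real $\rho(\mathbf p)$ with Lipschitz constant at most $\sigma/2$.

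If $|\omega|\le16N^2$, let $\mathcal B=\{5N\le|\mathbf p|\le9N\}$ and $p_*=7N$. Otherwise, let $\mathcal B=\{|\mathbf p|\le3N\}$ and $p_*=N$. In both cases the diagonal symbol has modulus at least $N^2$ on $\mathcal B$, for all $n$.

Take $\rho=(\sigma/2)\min\{N,\operatorname{dist}(\mathbf p,\mathcal B^c)\}$. Then

$$
N^2\|e^\rho1_{\mathcal B}\xi\|\le\|e^\rho g\|+C\|e^\rho\xi\|,
$$

and hence $\|e^\rho\xi\|\le C(\|\xi\|+e^{\sigma N/2}\|g\|)$. On the layer $\bigl||\mathbf p|-p_*\bigr|\le N$, the norm of $\xi$ is therefore at most $C\Gamma$, where

$$
\Gamma=\|g\|+e^{-\sigma N/2}\|\xi\| .
$$

Split $\xi=\xi_{\rm in}+\xi_{\rm out}$ at $|\mathbf p|=p_*$. Outside the layer, the commutator of $\mathcal V$ with this cutoff has norm at most $Ce^{-\sigma N/2}$. Thus

$$
\|(\mathcal K-\zeta J)\xi_{\rm in}\|+\|(\mathcal K-\zeta J)\xi_{\rm out}\|\le C\Gamma . \tag{11}
$$

If $|\omega|>16N^2$, we also have $\|\xi_{\rm in}\|\le C\Gamma$ directly.

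*Step 2: fast waves.* We prove Eq. (10) for $\xi$ supported in $|\mathbf p|\ge N$.

Let $\mathbf k=\mathbf p-nq\mathbf e_x$, and write $\psi(\mathbf k)=(\hat\xi_n(\mathbf k+nq\mathbf e_x))_{n\in\mathbb Z}$. Without $A$ and $B$, the first component of $\mathcal K-\zeta J$ acts at fixed $\mathbf k$ as $h(\mathbf k)-\zeta$, where

$$
h(\mathbf k)_{nm}=\bigl(|\mathbf k+nq\mathbf e_x|^2+n\Omega-\mu\bigr)\delta_{nm}+V_{n-m}.
$$

After the relabeling $n\to-n$, the second component acts as $h(-\mathbf k)+\zeta$, and is treated in the same way.

Let $\delta(\mathbf k)$ be the infimum of $\|(h(\mathbf k)-\omega)u\|$ over unit vectors $u\in\ell^2$ that vanish wherever $|\mathbf k+nq\mathbf e_x|<N$. We claim that, for every real $\omega$ and every unit square $D$,

$$
\operatorname{meas}\{\mathbf k\in D:\delta(\mathbf k)<t\}\le Ct/N,\qquad \gamma\le t\le N. \tag{12}
$$

The proof counts monotone eigenvalue branches, in the spirit of Wegner's estimate [19]. Write $h(\mathbf k)-\omega=H(k_x+Q)-\mathcal E(\mathbf k)$, where

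$$
H(\kappa)_{nm}=(\kappa+nq)^2\delta_{nm}+V_{n-m},\qquad \mathcal E=\omega+\mu+Q^2+2Qk_x-k_y^2 .
$$

Let $E_j(\kappa)$ be the ordered eigenvalues of $H$, or of its compression to a fixed set of indices. Since $0<V\le1$, the min–max principle shows that $\sqrt{E_j}$ is 1-Lipschitz in $\kappa$. It also shows that $\sqrt{E_j}$ differs by at most 1 from the $j$th smallest of the numbers $|\kappa+nq|$.

Consider a segment in $D$ on which $\mathcal E$ ranges over $[\mathcal E_1,\mathcal E_2]$. The number of branches $E_j$ that come within $t$ of $\mathcal E$ on it is then at most

$$
C\Bigl(1+\sqrt{(\mathcal E_2+t)_+}-\sqrt{(\mathcal E_1-t)_+}\Bigr). \tag{13}
$$

If $\delta<t$, some eigenvalue of $H$ is within $t$ of $\mathcal E$. We divide $D$ into three parts.

(i) Where $\mathcal E\le Q^2/5$, use horizontal segments. By Eq. (13), at most $C\sqrt Q$ branches contribute. Each has $\sqrt{E_j}\le Q/2$, so $E_j-\mathcal E$ decreases at a rate of at least $Q$. The total length is at most $Ct/\sqrt Q\le Ct/N$.

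(ii) Where $\mathcal E>Q^2/5$ and $|k_y|\ge N/2$, use vertical segments. Let $K$ be the minimum of $|k_y|$ on one of them. The $E_j$ are constant there, while $\mathcal E$ is monotone with a slope comparable to $K$. At most $C(1+K/Q)$ branches contribute, with total length at most $Ct(1/K+1/Q)\le Ct/N$.

(iii) Where $\mathcal E>Q^2/5$ and $|k_y|<N/2$, use horizontal segments again. Let $T_\pm$ be the sets of indices for which $\pm(k_x+nq)\ge N/4$ on the whole segment. The vectors $u$ in the definition of $\delta$ are supported in $T_+\cup T_-$. The block of $H$ coupling these two sets has norm at most $Ce^{-\sigma N/2}\le C\gamma$, provided $\sigma M\ge2$.

Hence $\delta<t$ implies that one of the compressions of $H-\mathcal E$ to $T_\pm$ has an eigenvalue of modulus at most $Ct$. The $k_x$ derivatives of these compressions are the diagonal matrices $2(k_x+nq)$. Their eigenvalues are therefore monotone, at a rate of at least $N/2$. By Eq. (13), with $Ct$ in place of $t$, boundedly many contribute. The total length is at most $Ct/N$.

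Fubini's theorem now proves Eq. (12). Integrating it over $t$ gives

$$
\int_D\frac{d\mathbf k}{\max(\gamma,\delta)}\le\frac CN\Bigl(1+\ln\frac N\gamma\Bigr)\le\frac{C\ln M}M .
$$

Let $m(\mathbf k)$ be the larger of the functions $1/\max(\gamma,\delta)$ for the two components. By Eq. (9), the terms containing $A$ and $B$ are convolutions in $\mathbf k$ whose operator-valued kernels are bounded by $Ce^{-\sigma'|\mathbf k|}$, for some $\sigma'>0$. Since $h$ is self-adjoint,

$$
\|\psi(\mathbf k)\|\le m(\mathbf k)\Bigl(\|g(\mathbf k)\|+C\int e^{-\sigma'|\mathbf k-\mathbf k'|}\|\psi(\mathbf k')\|\,d\mathbf k'\Bigr). \tag{14}
$$

Tile the plane by unit squares and put $b_D=\int_D\|\psi\|$. Integration of Eq. (14) and Young's inequality yield

$$
\|b\|_{\ell^2}\le\gamma^{-1}\|g\|+\frac{C\ln M}M\|b\|_{\ell^2}.
$$

For large $M$, this gives $\|b\|_{\ell^2}\le2\gamma^{-1}\|g\|$. Using Eq. (14) once more, with $m\le1/\gamma$, we obtain $\|\xi\|\le C\gamma^{-2}\|g\|$.

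*Step 3: slow waves.* Now let $|\omega|\le16N^2$, and let $\xi$ be supported in $|\mathbf p|\le7N$. Put $\Gamma'=\|g\|+\varrho\|\xi\|$.

The symmetries of the equation provide the modes $\mathbf Z_j=(Z_j,\bar Z_j)$, with

$$
Z_1=i\Phi,\qquad Z_2=(\partial_x-q\partial_\tau)\Phi,\qquad Z_3=\partial_y\Phi .
$$

Let $\mathbf Z_j^0$ be the same vectors with $\phi$ in place of $\Phi$. By Lemma 2, $\|\mathcal K\mathbf Z_j\|\le C\varrho$ and $\|\mathbf Z_j-\mathbf Z_j^0\|\le C/\Omega$. We can thus write $\xi=\sum_j\alpha_j\mathbf Z_j+\xi'$, where $\xi'$ is orthogonal to all $\mathbf Z_j^0$ and $|\alpha|\le C\|\xi\|$. The remainder satisfies

$$
(\mathcal K-\zeta J)\xi'=\zeta\sum_j\alpha_jJ\mathbf Z_j+O(\Gamma'). \tag{15}
$$

Pairing this with the smooth, $\tau$-independent vectors $J\mathbf Z_j^0$ gives

$$
|\zeta||\alpha|\le C(\|\xi'\|+\Gamma'). \tag{16}
$$

The nonzero harmonics of $\xi'$ are supported in $|\mathbf p|\le\sqrt\Omega/2$, where the diagonal symbol has modulus at least $|n|\Omega/2$. Equations (15) and (16) then give $\Omega\|\partial_\tau\xi'\|\le C(\|\xi'\|+\Gamma')$. Consequently,

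$$
\langle\mathcal K\xi',\xi'\rangle=\langle\mathcal K^0\xi_0',\xi_0'\rangle+O(\Omega^{-1})(\|\xi'\|+\Gamma')^2 .
$$

Here $\xi'_0$ is the zeroth harmonic, and $\mathcal K^0$ is the $\tau$ average of $\mathcal K$ with $\phi$ in place of $\Phi$. It acts as $L_+$ on vectors $(v,v)$ and as $L_-$ on vectors $(v,-v)$. Since $J\mathbf Z_1^0=i(\phi,\phi)$, Lemma 1 implies

$$
\|\xi'\|^2\le C\bigl(|\langle\mathcal K\xi',\xi'\rangle|+|\langle J\xi',\mathbf Z_1^0\rangle|^2+\Gamma'^2\bigr). \tag{17}
$$

We estimate the first two terms on the right. In the identity $\langle\mathcal K\xi,\xi\rangle-\zeta\langle J\xi,\xi\rangle=\langle g,\xi\rangle$, both quadratic forms are real. The imaginary part gives $|\langle J\xi,\xi\rangle|\le\gamma^{-1}\|g\|\|\xi\|$. The real part, together with $\|\mathcal K\mathbf Z_j\|\le C\varrho$, then gives

$$
|\langle\mathcal K\xi',\xi'\rangle|\le C|\zeta|\gamma^{-1}\Gamma'\|\xi\| .
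$$

Next, pairing the equation for $\xi$ with $\mathbf Z_1$ gives $|\langle J\xi,\mathbf Z_1\rangle|\le C\Gamma'/\gamma$. Also $\langle J\mathbf Z_j,\mathbf Z_1\rangle=0$, because $\operatorname{Re}\int Z_j\bar\Phi\,d\mathbf r\,d\tau=0$ for all three $j$. Hence

$$
|\langle J\xi',\mathbf Z_1^0\rangle|\le C\Gamma'/\gamma+C\|\xi'\|/\Omega .
$$

Substituting these bounds into Eq. (17) and using Eq. (16), we find

$$
\|\xi\|^2\le C(1+|\zeta|^{-2})\bigl(|\zeta|\gamma^{-1}\Gamma'\|\xi\|+\gamma^{-2}\Gamma'^2\bigr).
$$

Since $\gamma\le|\zeta|\le CM^2/\gamma$, it follows that $\|\xi\|\le CM^2\gamma^{-2}\Gamma'$.

*Conclusion of the proof.* Apply Steps 2 and 3 to the two parts in Eq. (11). For arbitrary $\xi$, this gives

$$
\|\xi\|\le CM^2\gamma^{-2}\bigl[\|g\|+(e^{-\sigma N/2}+\varrho)\|\xi\|\bigr].
$$

Here $e^{-\sigma N/2}=e^{-\sigma M/2}\gamma^{\sigma M/2}$. Choose $M$ large, then $c$ small, and finally $Q$ large. The last term is then absorbed on the left. ∎

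**Lemma 4.** *Uniformly in $\tau_0$ and in large $Q$, the $L^2$ propagator of Eq. (8) satisfies*

$$
\|\mathcal U(z,z')\|\le C(1+z-z')^2\qquad\text{for }1\le1+z-z'\le e^{c\sqrt Q}.
$$

*Proof.* The operator $J\mathcal K$ is self-adjoint up to a term of norm $\sup|B|\le1/4$. Its resolvent is therefore bounded for $\operatorname{Im}\zeta\ge1$. By Lemma 3 and continuation in $\zeta$, the resolvent exists on the whole half-plane $\operatorname{Im}\zeta\ge\gamma$, with norm at most $C\gamma^{-2}$.

The Gearhart–Prüss theorem [20] states that a strongly continuous semigroup on a Hilbert space decays exponentially if the resolvent of its generator is bounded in the right half-plane. Thus $e^{-\gamma z}\xi(z)$ decays exponentially, where $\xi(z)=e^{-izJ\mathcal K}\xi(0)$.

Multiply this function by a smooth cutoff that rises from 0 to 1 on $[0,1]$. Plancherel's theorem in $z$ gives

$$
\int_1^\infty e^{-2\gamma z}\|\xi(z)\|^2dz\le C\gamma^{-4}\|\xi(0)\|^2 .
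$$

Growth over a unit distance is uniformly bounded, so $\|e^{-izJ\mathcal K}\|\le C\gamma^{-2}e^{\gamma z}$. Take $\gamma=1/(1+z)$.

Finally, $e^{-izJ\mathcal K}$ is a translation in $\tau$ composed with the direct integral, over $\tau_0$, of the complexified propagators of Eq. (8). These depend on $\tau_0$ continuously in norm, so the bound holds for every $\tau_0$. A change of $z'$ amounts to a change of $\tau_0$. ∎

### D. Nonlinear stability: proof of Theorem 1

Write $w=\Phi(\mathbf r,\Omega z)+\eta$, and let $Y(z)=\sup_{[0,z]}\|\eta\|$. The first and second derivatives of $\mathcal N$ in $w$ are bounded. Hence $\eta$ solves Eq. (8) with the additional source $\mathcal R+O(|\eta|^2)$.

We use the Strichartz estimate [21]

$$
\|u\|_{L^4(I\times\mathbb R^2)}\le C\Bigl(\sup_I\|u\|+\int_I\|iu_z+\Delta u\|\,dz\Bigr).
$$

On any interval $I\subset[0,z]$ of length at most 1, this estimate and the Lipschitz property of $\mathcal N$ give

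$$
\int_I\bigl\||\eta|^2\bigr\|\,dz'\le C(Y+\varrho)^2 .
$$

Duhamel's formula and Lemma 4 now yield

$$
Y(z)\le C(1+z)^2\|\eta(0)\|+C(1+z)^3\bigl[\varrho+Y(z)^2\bigr].
$$

Reduce $c$ so that $(1+z)\varrho\le e^{-c\sqrt Q}$ throughout the range of Lemma 4. By continuity, $Y\le2C(1+z)^2\epsilon$ as long as $(1+z)^5\epsilon$ is sufficiently small. This is Eq. (5). ∎

### E. Collisions between fast solitons

Galilean invariance in $y$ and the freedom in $\tau_0$ extend Theorem 1 to the solitons

$$
S=e^{i(\mathbf Q\cdot\mathbf r-|\mathbf Q|^2z-\mu z+\varphi)}\,\Phi(\mathbf r-\mathbf r_0-2\mathbf Qz,\ \Omega z+qx_0), \tag{18}
$$

with $Q_x=Q$ and arbitrary $Q_y$, $\mathbf r_0$ and $\varphi$. Their mirror images have $Q_x<0$.

**Theorem 2.** *Fix powers $P_1,P_2>P_c$, and let $S_1,S_2$ be corresponding solitons of this form, with arbitrary positions and phases. Suppose that*

$$
\Lambda=\min\{|Q_{1x}|,|Q_{2x}|,|\mathbf Q_1-\mathbf Q_2|\}
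$$

*is sufficiently large. Then the solution of Eq. (1) with $U(0)=S_1(0)+S_2(0)$ satisfies*

$$
\|U(z)-S_1(z)-S_2(z)\|\le C(1+z)^3/\Lambda\qquad\text{for }1\le1+z\le c\Lambda^{1/6}.
$$

The error is $O(\Lambda^{-1/2})$ throughout this range. Head-on collisions and collisions with any aiming mismatch are included.

*Proof.* Put $\eta=U-S_1-S_2$ and $Y=\sup_{[0,z]}\|\eta\|$. In the laboratory frame,

$$
i\eta_z=(H_0+W_1+W_2)\eta+F,\qquad H_0=-\Delta+1/a(qx),
$$

where $H_0+W_j$ is the real-linear operator obtained by linearizing at $S_j$. Taylor's formula gives

$$
|F|\le C\bigl(|\eta|^2+|S_1S_2|+|\mathcal R_1|+|\mathcal R_2|\bigr).
$$

Replacing $\Phi$ by $\phi$ changes $S_j$ by $O(1/\Lambda)$ in $L^2\cap L^\infty$. The resulting profiles decay exponentially and have a relative velocity of at least $2\Lambda$. Thus $\int_I\|S_1S_2\|\,dz'\le C/\Lambda$ on every unit interval. As in Sec. II D, it follows that $\int_I\|F\|\,dz'\le C(\Lambda^{-1}+Y^2)$.

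For $j=1,2$, let $\Pi_j$ be a smooth real Fourier cutoff of scale $\Lambda$, radial about $\mathbf Q_j$. It equals 1 for $|\mathbf p-\mathbf Q_j|\le\Lambda/8$ and vanishes for $|\mathbf p-\mathbf Q_j|\ge\Lambda/4$. Put $\Pi_0=1-\Pi_1-\Pi_2$ and $W_0=0$.

For $j=1,2$, the cutoff $\Pi_j$ commutes with the map $\eta\mapsto e^{2i\mathbf Q_j\cdot\mathbf r}\bar\eta$. All other coefficients in $H_0+W_j$ have bounded gradients. Therefore $\|[\Pi_j,H_0+W_j]\|\le C/\Lambda$ for $j=0,1,2$, and $\eta_j=\Pi_j\eta$ satisfies

$$
i\partial_z\eta_j=(H_0+W_j)\eta_j+\sum_{l\ne j}\Pi_jW_l\eta+\Pi_jF+O(Y/\Lambda).
$$

The local smoothing estimate [22] reads $\sup_x\||\partial_x|^{1/2}e^{iz\Delta}u\|_{L^2_{y,z}}\le C\|u\|$, and likewise with $x$ and $y$ interchanged. For $l\in\{1,2\}$ with $l\neq j$, the cutoff $\Pi_j$ vanishes within $\Lambda/8$ of $\mathbf Q_l$. A Galilean transformation therefore gives

$$
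\bigl\|(1+|\mathbf r-\mathbf r_{0l}-2\mathbf Q_lz|)^{-1}e^{iz\Delta}\Pi_ju\bigr\|_{L^2_{\mathbf r,z}}\le C\Lambda^{-1/2}\|u\| .
$$

Up to an error $O(1/\Lambda)$ in operator norm, $W_l$ is exponentially localized at $\mathbf r_{0l}+2\mathbf Q_lz$. By duality, the free Duhamel integral of $\Pi_jW_l\eta$ over any interval of length at most 1 has norm at most $C\Lambda^{-1/2}Y$. Gronwall's inequality gives the same bound for the flow of $H_0+W_j$ on that interval.

We sum over unit intervals, using Lemma 4 for $j=1,2$ and unitarity for $j=0$. The result is

$$
Y\le C(1+z)^3\bigl(\Lambda^{-1}+\Lambda^{-1/2}Y+Y^2\bigr).
$$

For $1+z\le c\Lambda^{1/6}$, a continuity argument completes the proof. ∎

## III. Conclusion

We have proved that a saturable medium with a Q1D lattice imposes no upper limit on the boost of its solitons. At large boost $Q$, solitons exist for every power above the sharp threshold (4), whatever the strength and period of the lattice. They cross the lattice over distances $\exp(c\sqrt Q)$, their perturbations grow at most quadratically, and their collisions are nearly elastic.

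These results are compatible with the simulations of Ref. [3], which applied finite boosts to quiescent lattice solitons. They show that the critical boost found there does not bound all mobile solitons. The fast solitons have a different, nearly isotropic profile, determined by Eq. (3).

Some questions remain open. We have not calculated the onset $Q_0$ of the new mobility region. The exponential distance is proved for inputs exponentially close to $S(0)$, while a larger input error $\epsilon$ is controlled only up to distances of order $\epsilon^{-1/5}$. Finally, the exponent $\sqrt Q$ corresponds to the first radiation resonance, $|\mathbf p|^2\approx\Omega$. We expect it to be optimal, but have not proved a matching upper bound on the lifetime.

## References

[1] N. K. Efremidis, S. Sears, D. N. Christodoulides, J. W. Fleischer, and M. Segev, Phys. Rev. E **66**, 046602 (2002); J. W. Fleischer, M. Segev, N. K. Efremidis, and D. N. Christodoulides, Nature **422**, 147 (2003).

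[2] B. B. Baizakov, B. A. Malomed, and M. Salerno, Phys. Rev. A **70**, 053613 (2004).

[3] T. Mayteevarunyoo and B. A. Malomed, arXiv:nlin/0602052.

[4] T.-C. Lin, M. R. Belić, M. S. Petrović, and G. Chen, arXiv:1208.6259; T.-C. Lin, X. Wang, and Z.-Q. Wang, J. Differential Equations **263**, 4750 (2017).

[5] B. Ilan and M. I. Weinstein, arXiv:1002.1986.

[6] A. V. Yulin, D. V. Skryabin, and P. St. J. Russell, arXiv:cond-mat/0312166.

[7] R. A. Vicencio and M. Johansson, Phys. Rev. E **73**, 046602 (2006); U. Naether, R. A. Vicencio, and M. Stepić, arXiv:1101.5354.

[8] O. F. Oxtoby and I. V. Barashenkov, arXiv:nlin/0610059.

[9] J. Bernier and E. Faou, arXiv:1805.03578.

[10] D. Pelinovsky and G. Schneider, arXiv:0704.2123; T. Dohnal and L. Helfmeier, arXiv:1602.04121; T. Dohnal, D. E. Pelinovsky, and G. Schneider, arXiv:2304.06214.

[11] J. Holmer and M. Zworski, arXiv:0709.0478.

[12] C. C. Hogan and J. Murphy, arXiv:2310.06769; L. Baker, X. Li, and J. Murphy, arXiv:2608.03915.

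[13] W. K. Abou Salem, J. Fröhlich, and I. M. Sigal, arXiv:0804.1608.

[14] A. I. Neishtadt, J. Appl. Math. Mech. **48**, 133 (1984); K. Matthies and A. Scheel, Trans. Amer. Math. Soc. **355**, 747 (2003).

[15] M. I. Weinstein, Commun. Math. Phys. **87**, 567 (1983); SIAM J. Math. Anal. **16**, 472 (1985).

[16] M. K. Kwong, Arch. Rational Mech. Anal. **105**, 243 (1989); S.-M. Chang, S. Gustafson, K. Nakanishi, and T.-P. Tsai, SIAM J. Math. Anal. **39**, 1070 (2007).

[17] J. S. Howland, Math. Ann. **207**, 315 (1974).

[18] J.-M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[19] F. Wegner, Z. Phys. B **44**, 9 (1981).

[20] J. Prüss, Trans. Amer. Math. Soc. **284**, 847 (1984).

[21] T. Cazenave, *Semilinear Schrödinger Equations* (American Mathematical Society, Providence, 2003).

[22] C. E. Kenig, G. Ponce, and L. Vega, Ann. Inst. H. Poincaré Anal. Non Linéaire **10**, 255 (1993).
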